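\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{subsection}

\newcommand{\M}{\mathcal{M}}
\newcommand{\sO}{\mathsf{O}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\Alg}{\mathsf{Alg}}
\newcommand{\algso}{\Alg(S,\sO)}
\newcommand{\Cat}{\mathsf{Cat}}
\newcommand{\Catm}{\Cat_{\M}}
\newcommand{\Cattwo}{\Cat_{\M}^{\{0,1\}}}
\newcommand{\cat}{\mathsf{cat}}
\newcommand{\Ho}{\mathsf{Ho}}
\newcommand{\Hom}{\mathsf{Hom}}
\newcommand{\sset}{\mathsf{SSet}}
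\newcommand{\ch}{\mathsf{ch}}
\newcommand{\un}{\mathbf{1}}
\newcommand{\bbI}{\mathbb{I}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\T}{\mathbb{T}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Admissible Operadic Collections and the Trace of an Interval}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Over any right proper combinatorial monoidal model category satisfying the monoid axiom, we give a necessary and sufficient condition for the algebras over an augmented operadic collection to admit the Dwyer-Kan model category structure. For wheeled operads, wheeled properads, and wheeled props there is an obstruction, the trace of a cofibrant interval, which in simplicial sets is the suspension of $K(\Q,2)$. Contrary to a statement in the literature, the structure therefore does not exist over simplicial sets or over chain complexes in characteristic zero. Over simplicial $R$-modules it exists exactly when $R$ has positive characteristic. Over all of these categories we construct a combinatorial model category structure with the intended weak equivalences and trivial fibrations.
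\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Enriched categories, operads, and props are usually compared by Dwyer-Kan equivalences, the maps that are weak equivalences on all entries and are essentially surjective up to homotopy. For simplicial categories these are the weak equivalences of a model category structure \cite{bergner}, whose fibrations are the entrywise fibrations that induce isofibrations on categories of components. We call such maps Dwyer-Kan fibrations. Categories enriched in other monoidal model categories are treated in \cite{lurie,bm13,muro}.

Analogous structures are known for simplicial operads \cite{cm13,robertson}, props \cite{hr}, and properads and dioperads \cite{hry}. Operads and props over more general categories are treated in \cite{cav14,cav15,bp}. Yau \cite{yau} introduced \emph{augmented operadic collections} in order to handle all of these, together with their wheeled versions, at once. He calls a collection \emph{admissible} if the Dwyer-Kan equivalences and Dwyer-Kan fibrations define a model category structure on its algebras. His main theorem \cite{yau} (6.5.5) says that all augmented operadic collections in a \emph{convenient} model category are admissible. Its principal application, \cite{yau} (6.5.6), is to wheeled operads, wheeled properads, and wheeled props in simplicial sets, in small categories, and in chain complexes and simplicial modules of characteristic zero.

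These categories are in fact not convenient. One of the conditions in that definition forces every map to be a weak equivalence, and so does the conclusion of the theorem (Prop.~\ref{vacuous}). Over any interesting category, then, the problem is to decide which collections are admissible. Our first result solves it. Throughout, $\M$ is a combinatorial symmetric monoidal model category satisfying the monoid axiom. Its unit $\un$ need not be cofibrant.

\begin{theorem}\label{introA}
Suppose $\M$ is right proper. An augmented operadic collection in $\M$ is admissible if and only if the following two conditions hold.
\begin{enumerate}
\item It is \emph{fiberwise admissible}: the algebras with each fixed color set admit the projective model category structure.
\item It satisfies the \emph{collapse axiom}: if intervals are freely attached to an algebra, then the map that collapses them is an entrywise weak equivalence.
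\end{enumerate}
\end{theorem}

This is Theorem \ref{criterion}. Both conditions hold trivially in a convenient model category, so it contains Yau's admissibility theorem. For the familiar structures without wheels, the second condition follows from the first.

\begin{theorem}\label{introB}
Consider categories, operads, dioperads, properads, or props in $\M$, and assume fiberwise admissibility. There is a combinatorial model category structure whose weak equivalences are the Dwyer-Kan equivalences and whose trivial fibrations are the entrywise trivial fibrations that are surjective on colors. A map with entrywise fibrant codomain is a fibration if and only if it is a Dwyer-Kan fibration. If $\M$ is right proper, this holds for all maps.
\end{theorem}

This is Theorem \ref{wheelfree}. For categories the existence statement is Muro's theorem \cite{muro}, which we use. For operads and props it is due to Caviglia \cite{cav14,cav15} under related hypotheses. The identification of the fibrant objects in \cite{bm13,cav15} assumes right properness and a cofibrant unit. So does the identification of the fibrations of operads in \cite{bp}, which also needs either a fibrant codomain or a further condition on the unit. In particular, Theorem \ref{introB} answers the question in the introduction of \cite{muro}: the fibrant objects of Muro's structure are always the locally fibrant categories.

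The wheeled structures behave differently. Let $E$ be a cofibrant replacement of the $\M$-category that represents an isomorphism, and let $\Tr E=\int^xE(x,x)$ be its trace. Say that $\M$ is \emph{tame} if $E$ can be chosen so that the map to $\Tr E$ from the trace of $E(0,0)$ is a cofibration. This holds whenever $\M$ receives a strong symmetric monoidal left Quillen functor from simplicial sets or from non-negatively graded rational chain complexes.

\begin{theorem}\label{introC}
Suppose $\M$ is tame. Consider wheeled operads, wheeled properads, or wheeled props in $\M$, and assume fiberwise admissibility.
\begin{enumerate}
\item There is a combinatorial model category structure with weak equivalences and trivial fibrations as in Theorem \ref{introB}.
\item If $\M$ is right proper, then the collection is admissible if and only if $\un\to\Tr E$ is a weak equivalence.
\item In simplicial sets, $\Tr E\simeq\Sigma K(\Q,2)$. In rational chain complexes, the homology of $\Tr E$ is $\Q$ in degrees $0,3,5,7,\ldots$ and is zero otherwise.
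\end{enumerate}
\end{theorem}

This combines Theorem \ref{wheeled} with Propositions \ref{trace.sset} and \ref{trace.ch}. It settles all the wheeled cases listed in \cite{yau}. The structure in (1) exists in every row of the following table, and the answer is the same for the three wheeled structures.
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|l|c|}\hline
$\M$ & admissible?\\ \hline\hline
simplicial sets & no\\ \hline
chain complexes over a nonzero commutative $\Q$-algebra & no\\ \hline
simplicial modules over a commutative ring $R$ & exactly when $R\otimes\Q=0$\\ \hline
small categories & yes\\ \hline
\end{tabular}
\end{center}
We do not know whether tameness can be omitted from Theorem \ref{introC}. It is not needed for the ``only if'' part of (2).

As in \cite{bergner,bm13,muro,cav15}, we attach an interval in two steps, first the endomorphism monoid of one end and then the other end. Without wheels, the second step leaves the old entries unchanged. With wheels it creates circles that never pass through an old color, and we show that this is its only effect (Prop.~\ref{pushout}). The structure in Theorem \ref{introC}(1) is obtained by attaching each interval together with a homotopy that moves these circles into the old algebra. It is known that freely adding wheels does not commute with homology and is related to cyclic homology \cite{mms,dotsenko}, and our computation in chain complexes is an application of the Feigin-Tsygan theorem \cite{ft}.

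Section \ref{sec:coll} contains the definitions and the discussion of convenient model categories. Section \ref{sec:int} proves the facts about intervals that we need. The general existence theorems are in Section \ref{sec:crit}, and they are applied to operad-like structures in Section \ref{sec:graphs}. Section \ref{sec:trace} computes the trace of an interval.

\section{Operadic Collections}\label{sec:coll}

This section fixes terminology, mostly following \cite{yau}. As above, $\M$ is a combinatorial closed symmetric monoidal model category in the sense of \cite{hovey} (4.2.6) that satisfies the monoid axiom \cite{ss00}. We do not require the factorizations in a model category to be functorial.

\subsection{Algebras}

Suppose $S\subseteq\mathbb{N}^2$ contains $(1,1)$. For a set $\fC$, let $S(\fC)$ be the set of \emph{profiles}, that is, pairs $t=(\underline c;\underline d)$ of finite sequences in $\fC$ whose lengths form an element of $S$.

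An \emph{operadic collection} $(S,\sO)$ is a functor from sets to colored operads in $\M$ that sends $\fC$ to an $S(\fC)$-colored operad $\sO_\fC$ and acts termwise on profiles. An \emph{algebra} consists of a color set $\fC$ and an $\sO_\fC$-algebra $A$, with entries $A(t)$. A map $f:A\to B$ consists of a map $f$ of color sets and a map of $\sO_\fC$-algebras $A\to f^*B$, where $(f^*B)(t)=B(ft)$. The resulting category $\algso$ is bicomplete \cite{yau} (Section 3.2), and the color set functor preserves colimits.

There is a collection $(S,\mathsf{As}^S)$ whose algebras are $\M$-categories together with an arbitrary object of $\M$ for each profile of lengths other than $(1,1)$. An \emph{augmentation} of $(S,\sO)$ is a natural transformation $\mathsf{As}^S\to\sO$ that is the identity on profiles. (The condition on filtered colimits in \cite{yau} (6.1.1) is automatic, since for a fixed color set these are computed entrywise.) From now on, \emph{collection} means augmented operadic collection. The augmentation gives an adjunction
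\[F:\Catm\rightleftarrows\algso:(-)^{\cat}\]
with small $\M$-categories, in which both functors preserve color sets. Write $[0]$ for the $\M$-category with one object and hom object $\un$. Then $F[0]$ is the initial one-colored algebra, and a map $F[0]\to A$ is the same as a color of $A$.

A collection is \emph{finitary} if $\sO$ preserves filtered colimits. In this case $\algso$ is the category of algebras over a finitary monad on the locally presentable category of pairs $(\fC,A\in\M^{S(\fC)})$. So it is locally presentable, and its filtered colimits are computed on colors and entries.

\subsection{Equivalences and Fibrations}

For an $\M$-category $K$, the category $\pi_0K$ has the same objects and has hom sets $\Ho(\M)(\un,K(x,y))$. Put $\pi_0A=\pi_0(A^{\cat})$. A $K$-module induces a functor from $\pi_0K$, or its opposite, to $\Ho(\M)$. Hence an isomorphism in $\pi_0K$ identifies the corresponding values of a module in $\Ho(\M)$, naturally in $K$ and in the module. We refer to this as \emph{transport}.

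\begin{definition}
The word \emph{local} means entrywise. A map $f$ of algebras is:
\begin{enumerate}
\item a \emph{DK-equivalence} if it is a local weak equivalence and $\pi_0f$ is essentially surjective;
\item a \emph{DK-fibration} if it is a local fibration and $\pi_0f$ is an isofibration;
\item a \emph{trivial fibration} if it is both, or equivalently if it is a local trivial fibration that is surjective on colors;
\item a \emph{cofibration} if it has the left lifting property with respect to trivial fibrations.
\end{enumerate}
\end{definition}

All four classes are closed under retracts, and $F$ preserves cofibrations.

\begin{definition}
A collection is:
\begin{enumerate}
\item \emph{admissible} if the DK-equivalences and DK-fibrations are the weak equivalences and fibrations of a model category structure on $\algso$;
\item \emph{weakly admissible} if the DK-equivalences and the above cofibrations are the weak equivalences and cofibrations of such a structure;
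\item \emph{fiberwise admissible} if each $\Alg(\sO_\fC)$ admits the \emph{projective} model category structure, with weak equivalences and fibrations defined entrywise.
\end{enumerate}
\end{definition}

An admissible collection is weakly admissible, with the same model category structure. The collection for $\M$-categories is fiberwise admissible \cite{muro} (Section 3). Muro's theorem \cite{muro} (1.1) says that it is weakly admissible and that the structure on $\Catm$ is combinatorial.

A \emph{fiberwise trivial cofibration} is a map that is bijective on colors and has the left lifting property with respect to local fibrations. Such maps are stable under coproducts and pushouts and are preserved by $F$. In a fiberwise admissible collection they are, up to renaming colors, the projective trivial cofibrations, so they are DK-equivalences. Projective cofibrations are likewise cofibrations. In that case, by factoring $A\to f^*B$, we can write any map $f$ as a fiberwise trivial cofibration followed by a local fibration, or as a projective cofibration followed by a local trivial fibration.

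\subsection{The Isofibration Axiom}

A convenient model category \cite{yau} (6.5.2) satisfies our standing assumptions and, among other things, the \emph{isofibration axiom}: each local fibration between locally fibrant $\M$-categories that is the identity on objects is a DK-fibration.

\begin{proposition}\label{vacuous}
Suppose that $\M$ satisfies the isofibration axiom, or that every collection in $\M$ is admissible. Then every map in $\M$ is a weak equivalence.
\end{proposition}

\begin{proof}
It suffices to show that $\un\cong\varnothing$ in $\Ho(\M)$, since then every object $V\cong V\otimes^{L}\un$ of $\Ho(\M)$ is initial.

In the first case, let $K$ be a projectively fibrant replacement of $[0]\amalg[0]$, with objects $0$ and $1$. Apply the axiom to the map from $K$ to the $\M$-category on $\{0,1\}$ with terminal hom objects. We get $0\cong1$ in $\pi_0K$, so $\un\cong K(0,0)\cong K(0,1)\cong\varnothing$ by transport.

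In the second case, take $(S,\mathsf{As}^S)$ with $S=\{(1,1),(0,1)\}$, so that there is one extra entry for each color. Let $A$ be $[0]$ with extra entry $\varnothing$. Let $B$ and $B'$ have colors $0,1$, all hom objects $\un$, and extra entries $(\varnothing,\varnothing)$ and $(\varnothing,\un)$, respectively. Both $A\to B$ and $A\to B'$ are DK-equivalences. Hence so is $B\to B'$, and $\varnothing\to\un$ is a weak equivalence.
\end{proof}

\section{Intervals in Enriched Categories}\label{sec:int}

Here we prove three facts about intervals. Versions with a cofibrant unit are known, and we indicate the sources as we go.

\subsection{Endomorphism Monoids}

Give the category $\Cattwo$ of $\M$-categories with object set $\{0,1\}$ the projective structure. Let $\bbI\in\Cattwo$ have all hom objects $\un$. As in \cite{bm13}, an \emph{interval} is a cofibrant object $H\in\Cattwo$ weakly equivalent to $\bbI$. The inclusion $[0]\to H$ of the object $0$ is a trivial cofibration in Muro's structure.

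Fix an interval $E$ with a weak equivalence $E\to\bbI$; any choice will do. Let $u:0\to1$ be the isomorphism in $\pi_0E$ lying over the identity of $\un$. The composite $E\to\bbI\to[0]$ is the \emph{collapse}. Let $E\vee E$ consist of two copies of $E$ glued at $0$, with objects $0,1,1'$. The inclusion of the first copy is a pushout of $[0]\to E$, so it is a DK-equivalence. Therefore, so are the fold map $E\vee E\to E$ and the collapse $E\vee E\to[0]$.

The next lemma is part of the Interval Cofibrancy Theorem of \cite{bm13}; see also \cite{muro} (Section 7). We include a short proof.

\begin{lemma}\label{endo}
If $K\in\Cattwo$ is cofibrant, then $K(0,0)$ is a cofibrant monoid.
\end{lemma}

\begin{proof}
Choose a trivial fibration of monoids $R\to K(0,0)$ with $R$ cofibrant. Put $P_0=R$, and choose a trivial fibration of right $R$-modules $P_1\to K(0,1)$ with $P_1$ cofibrant. Define
\[K'(x,y)=\Hom_R(P_x,P_y)\times_{\Hom_R(P_x,K(0,y))}K(x,y).\]
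Componentwise composition makes $K'$ an $\M$-category with $K'(0,0)=R$. Both functors $\Hom_R(P_x,-)$ preserve trivial fibrations, so $K'\to K$ is a trivial fibration. It has a section, which exhibits $K(0,0)$ as a retract of $R$.
\end{proof}

\subsection{Realizing and Lifting Isomorphisms}

The following is a form of the coherence axiom of \cite{bm13}, which goes back to Boardman and Vogt.

\begin{lemma}\label{coherence}
Suppose $K$ is an $\M$-category and $v$ is an isomorphism in $\pi_0K$.
\begin{enumerate}
\item If $K$ is locally fibrant, then some map $E\to K$ sends $u$ to $v$.
\item If $\M$ is right proper, then there are an interval $H$ and a map $H\to K$ that sends some isomorphism $0\to1$ of $\pi_0H$ to $v$.
\end{enumerate}
\end{lemma}

\begin{proof}
After pulling back along a map of object sets, we may assume that $K\in\Cattwo$ and $v:0\to1$.

(1) Right $K$-modules form an $\M$-enriched model category with entrywise weak equivalences and fibrations \cite{ss03} (6.1). The Yoneda embedding identifies $K$ with the full subcategory on the fibrant modules $h_i=K(-,i)$. Choose a cofibrant replacement $q_0:Z_0\to h_0$, and represent $v[q_0]$ by a map $q_1:Z_0\to h_1$. By transport, $q_1$ is a weak equivalence. Factor $(q_0,q_1)$ as a trivial cofibration $Z_0\to Z$ followed by a fibration $(p_0,p_1):Z\to h_0\times h_1$. Then each $p_i$ is a trivial fibration, and $[p_1]=v[p_0]$.

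Let $N$ be the full $\M$-category of modules on $Z,h_0,h_1$. Fix $i$, and regard $Z$ and $h_i$ as objects over $h_i$ by means of $p_i$ and the identity. For $x,y\in\{Z,h_i\}$ put
\[L_i(x,y)=N(x,y)\times_{N(x,h_i)}\un,\]
where $\un\to N(x,h_i)$ is the structure map of $x$. This is an $\M$-category with projections to $N$ and to $\bbI$. Each $x$ is cofibrant or representable, so $\Hom(x,-)$ preserves trivial fibrations. Thus $L_i\to\bbI$ is a trivial fibration. Lifting $E\to\bbI$ through it gives a map $E\to N$ that sends $u$ to $[p_i]$.

These two maps define $E\vee E\to N$. Let $G$ be the full subcategory of $E\vee E$ on $1,1'$. It has a weak equivalence to $\bbI$ and a map to $K$, and the latter sends the isomorphism lying over the identity of $\un$ to $[p_1][p_0]^{-1}=v$. Factor $G\to\bbI$ as a trivial cofibration $G\to G'$ followed by a trivial fibration. Now extend $G\to K$ over $G'$, and lift $E\to\bbI$ to $G'$.

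(2) Apply (1) to a fibrant replacement $K_f$ of $K$, and factor the resulting map as a trivial cofibration $E\to E'$ followed by a fibration $E'\to K_f$. By right properness $E'\times_{K_f}K\to E'$ is a weak equivalence. Take for $H$ a cofibrant replacement of its domain.
\end{proof}

For the next lemma, compare the discussion of isofibrations in \cite{bp}.

\begin{lemma}\label{lifting}
Suppose $p:K\to K'$ is a DK-fibration of $\M$-categories, and suppose that $\M$ is right proper or that $K'$ is locally fibrant. Then $p$ has the right lifting property with respect to $[0]\to H$ for every interval $H$.
\end{lemma}

\begin{proof}
Suppose given $\varphi:H\to K'$ and an object $a$ over $\varphi(0)$. If $K'$ is locally fibrant, extend $\varphi$ over a fibrant replacement, so that we may assume $H$ is fibrant. Choose an isomorphism $u':0\to1$ in $\pi_0H$, and lift $\varphi(u')$ to an isomorphism $v:a\to b$ in $\pi_0K$. Pulling back along $(a,b)$, we may assume that everything lies in $\Cattwo$. We need a section of the fibration $P=H\times_{K'}K\to H$.

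Under either hypothesis, the square defining $P$ is a homotopy pullback on each hom object. So some $w\in\pi_0P(0,1)$ maps to $u'$ and to $v$. We claim that $w$ is invertible. Replace the square by a weakly equivalent one of fibrant objects, and represent $w$ by a map from a cofibrant replacement $Q\un$ of $\un$. For each object $x$, composition gives a map $P(x,0)\to\Hom(Q\un,P(x,1))$ and compatible maps at the other three corners. These form a map of homotopy pullback squares that is a weak equivalence at those three corners, and hence at the fourth. The Yoneda lemma in $\pi_0P$ proves the claim.

By Lemma \ref{coherence}(1) there is a morphism $E\to P$ in $\Ho(\Cattwo)$. Every morphism $E\to H$ in this category is invertible. Indeed, on endomorphisms of $0$ it commutes with the unit maps, which are weak equivalences, and transport handles the other hom objects. So $P\to H$ has a section in $\Ho(\Cattwo)$.

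Choose a fibrant replacement $H\to H_f$, the identity if $H$ is fibrant. Factor $P\to H_f$ as a weak equivalence $P\to P_f$ followed by a fibration. The map $H\to H_f$ lifts to $P_f$ up to homotopy, and hence strictly. So $P'=H\times_{H_f}P_f\to H$ has a section. Under either hypothesis $P\to P'$ is a weak equivalence between fibrations over the cofibrant object $H$. Therefore $P\to H$ has a section too.
\end{proof}

\section{Homotopy Theory of Algebras}\label{sec:crit}

In this section we prove the admissibility criterion. We then give a criterion for weak admissibility, which needs neither right properness nor the collapse axiom.

\subsection{The Collapse Axiom}

\begin{definition}
Suppose $A$ is an algebra and $(a_i)$ is a family of its colors, with repetitions allowed. Define $A\to A\langle a_i\rangle$ as the pushout of $\coprod_iF[0]\to\coprod_iFE$ along $(a_i)$. The collapse of $E$ induces a retraction
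\[\kappa:A\langle a_i\rangle\longrightarrow A.\]
The collection satisfies the \emph{collapse axiom} if $\kappa$ is always a local weak equivalence.
\end{definition}

\begin{lemma}\label{collapse}
Suppose a fiberwise admissible collection satisfies the collapse axiom.
\begin{enumerate}
\item For any intervals $H_i$, every pushout of $\coprod_iF[0]\to\coprod_iFH_i$ is a DK-equivalence.
\item DK-equivalences have the $2$-out-of-$3$ property.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Essential surjectivity is clear. If all $H_i=E$, then the pushout is a section of $\kappa$, so it is a local weak equivalence. In general $H_i$ and $E$ are weakly equivalent cofibrant objects, so there are trivial cofibrations $H_i\to H_i'\leftarrow E$ in $\Cattwo$. These induce fiberwise trivial cofibrations between the three pushouts.

(2) The only case that is not formal reduces to the following assertion. Suppose $g:B\to B'$ is a map, $\fD$ is the color set of $B$, and $\fD_0\subseteq\fD$ meets every isomorphism class in $\pi_0B$. If $g$ is a weak equivalence at all profiles in $\fD_0$, then it is a local weak equivalence.

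After pushing out along a fiberwise trivial cofibration, we may assume that $B$ is locally fibrant. For each $y\in\fD$, Lemma \ref{coherence} gives $\varphi_y:E\to B^{\cat}$ with $\varphi_y(0)=a_y\in\fD_0$ and $\varphi_y(1)=y$. Factor the fold map as a fiberwise trivial cofibration $E\vee E\to Z$ followed by a local trivial fibration $q:Z\to E$. The constant map $E\to[0]\to E$ at the object $1$ lifts to $\sigma:E\to Z$ with $\sigma(0)=1$ and $\sigma(1)=1'$.

Include $E$ in $Z$ as the first copy, and let $B^Z$ be the pushout of $\coprod_yFE\to\coprod_yFZ$ along $(\varphi_y)$. We obtain maps
\[B\langle a_y\rangle\longrightarrow B^Z\qquad\text{and}\qquad B\langle y\rangle\xrightarrow{\ \sigma\ }B^Z\xrightarrow{\ q\ }B.\]
The first is a fiberwise trivial cofibration, and $q\sigma=\kappa$. The same constructions apply to $B'$ and the family $(g\varphi_y)_{y\in\fD}$, and $g$ induces compatible maps between them.

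Let $t\in S(\fD)$, and let $t'$ be the corresponding profile of new colors. The collapse axiom identifies $B\langle a_y\rangle(t')\to B'\langle ga_y\rangle(t')$, up to weak equivalence, with an entry of $g$ at a profile in $\fD_0$. So $B^Z(t')\to (B')^Z(t')$ is a weak equivalence. By the collapse axiom for $q\sigma$, the entry of $g$ at $t$ is a retract of this map in the arrow category of $\Ho(\M)$. So it is a weak equivalence.
\end{proof}

\subsection{Admissibility}

\begin{theorem}\label{criterion}
Suppose $\M$ is right proper. A collection in $\M$ is admissible if and only if it is fiberwise admissible and satisfies the collapse axiom.
\end{theorem}

\begin{proof}
Suppose the collection is admissible. A map in $\Alg(\sO_\fC)$ that lifts against entrywise fibrations lifts against all DK-fibrations, so it is a local weak equivalence. The transfer theorem \cite{hirschhorn} (11.3.2) now gives fiberwise admissibility. By Lemma \ref{lifting}, $A\to A\langle a_i\rangle$ is a trivial cofibration, so its retraction $\kappa$ is a DK-equivalence.

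Conversely, assume the two conditions. Lemma \ref{collapse} gives the $2$-out-of-$3$ property. Let $f:A\to B$ be a map. Adjoin to $A$ one copy of $F[0]$ for each color of $B$, and factor the resulting map to $B$ as a projective cofibration followed by a local trivial fibration. This factors $f$ as a cofibration followed by a trivial fibration.

For the other factorization, let $i$ range over all pairs consisting of a color $a_i$ of $A$ and an isomorphism $v_i$ in $\pi_0B$ with domain $fa_i$. Realize $v_i$ by an interval $H_i\to B^{\cat}$ as in Lemma \ref{coherence}(2), and attach $FH_i$ to $A$ at $a_i$. Factor the resulting map to $B$ as a fiberwise trivial cofibration followed by a local fibration. Altogether we obtain
\[A\xrightarrow{\ j\ }A'\xrightarrow{\ p\ }B.\]
The map $j$ is a DK-equivalence by Lemma \ref{collapse}. By Lemma \ref{lifting} it lifts against DK-fibrations, so in particular it is a cofibration.

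To see that $p$ is a DK-fibration, let $a'$ be a color of $A'$ and $v$ an isomorphism with domain $pa'$. Choose an isomorphism $w:ja\to a'$ with $a$ a color of $A$. Then $(a,v\,p(w))$ is one of the pairs $(a_i,v_i)$, so $v\,p(w)$ lifts to an isomorphism $w'$ with domain $ja$. The isomorphism $w'w^{-1}$ lifts $v$.

Finally, suppose $f$ is a cofibration and a DK-equivalence. Then $p$ is a trivial fibration, so $f$ is a retract of $j$ and lifts against DK-fibrations. The other lifting axiom holds by definition.
\end{proof}

\subsection{Weak Admissibility}

\begin{definition}\label{def:basic}
A cofibration $e:X\to Y$ of algebras, given on colors by $\{0\}\subseteq\{0,1\}$, is \emph{basic} if the following conditions hold.
\begin{enumerate}
\item Every pushout of a coproduct of copies of $e$ is a DK-equivalence.
\item For each DK-equivalence $w:A\to B$ between locally fibrant algebras and each color $y$ of $B$, there is a commutative square from $e$ to $w$ that sends $1$ to $y$.
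\end{enumerate}
\end{definition}

\begin{proposition}\label{smith}
Suppose a collection is finitary and fiberwise admissible, its DK-equivalences have the $2$-out-of-$3$ property, and it has a basic cofibration $e$. Then it is weakly admissible, and the model category structure is combinatorial. A map with locally fibrant codomain is a fibration if and only if it is a local fibration with the right lifting property with respect to $e$.
\end{proposition}

\begin{proof}
By a trivial cofibration we mean a cofibration that is a DK-equivalence. Call a map \emph{standard} if it is a pushout of a coproduct of copies of $e$ followed by a fiberwise trivial cofibration. Standard maps are trivial cofibrations and are stable under pushouts.

\emph{Step 1.} Suppose $w:A_0\to A$ is a DK-equivalence, $j:A\to B$ is a trivial cofibration, and $A_0$ and $B$ are locally fibrant. We claim that $j$ is a retract, under $A$, of a standard map whose attaching maps $X\to A$ factor through $w$. For each color $y$ of $B$, choose a square from $e$ to $jw$ that sends $1$ to $y$, and attach these copies of $Y$ to $A$. Factoring the map to $B$ gives a standard map $A\to A'$ and a local fibration $A'\to B$. The latter is surjective on colors and is a DK-equivalence, so it is a trivial fibration. Lifting $j$ against it proves the claim.

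\emph{Step 2: pushouts.} Let $j:A\to B$ be a trivial cofibration. Choose fiberwise trivial cofibrations $A\to A_f$ and $A_f\amalg_AB\to B_f$ with locally fibrant codomains. The map $j_f:A_f\to B_f$ is a trivial cofibration, so by Step 1 its pushouts are DK-equivalences. For any $A\to Z$, the map $Z\to Z\amalg_AB$ is related to the pushout $Z\amalg_AA_f\to Z\amalg_AB_f$ of $j_f$ by fiberwise trivial cofibrations. So it is a DK-equivalence.

\emph{Step 3: transfinite compositions.} Let $(A_i)_{i\le\lambda}$ be a continuous sequence whose successor maps are trivial cofibrations. By induction we may assume that $\lambda$ is a limit ordinal and that $A_0\to A_i$ is a DK-equivalence for $i<\lambda$. Then $A_0\to A_\lambda$ is essentially surjective on $\pi_0$. By Step 2 we may push out along a fiberwise trivial cofibration and assume that $A_0$ is locally fibrant.

Choose a fiberwise trivial cofibration $A_\lambda\to Q$ with $Q$ locally fibrant. Attach to $A_0$ one copy of $Y$ for every square from $e$ to $A_0\to Q$, and factor the map to $Q$. This gives a standard map $s:A_0\to P$ and a local fibration $P\to Q$. We extend $s$ inductively to maps $A_i\to P$ over $Q$.

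Given the extension to $A_i$, choose a fiberwise trivial cofibration $A_{i+1}\to B$ with $B$ locally fibrant, and extend $A_{i+1}\to Q$ over $B$. By Step 1, $A_i\to B$ is a retract of a standard map whose attaching maps factor through $A_0$. Its copies of $Y$ lift to $P$ by the construction of $P$, and its fiberwise trivial cofibration lifts because $P\to Q$ is a local fibration. This gives the extension to $A_{i+1}$.

In the resulting sequence $A_0\to A_\lambda\to P\to Q$, both twofold composites are local weak equivalences. By the $2$-out-of-$6$ property in $\M$, so is $A_0\to A_\lambda$.

\emph{Step 4: existence.} We use Smith's theorem; see \cite{beke} (1.7) or \cite{lurie} (A.2.6). It concerns a set of maps $I$ and a class of maps $W$ in a locally presentable category, and has the following hypotheses:
\begin{itemize}
\item $W$ is accessible and accessibly embedded in the arrow category, is closed under retracts, and has the $2$-out-of-$3$ property;
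\item $I$-injective maps lie in $W$;
\item $I$-cofibrations in $W$ are stable under pushouts and transfinite compositions.
\end{itemize}
It yields a combinatorial model category structure with weak equivalences $W$ and generating cofibrations $I$.

Let $I$ consist of the map from the initial algebra to $F[0]$ and, for each $(m,n)\in S$, the free maps on the generating cofibrations of $\M$ placed at a profile of $m+n$ distinct colors. The $I$-injective maps are the trivial fibrations, so only accessibility remains to be checked.

For an algebra $A$, let $GA$ be the coproduct, over its profiles $t$, of the $\M$-categories on $\{0,1\}$ freely generated by $A(t)$ from $0$ to $1$. A map $f:A\to B$ is a DK-equivalence if and only if both $f^{\cat}$ and $GA\to G(f^*B)$ are weak equivalences in $\Catm$. Both constructions preserve filtered colimits in $f$. The weak equivalences of the combinatorial model category $\Catm$ are accessible and accessibly embedded. This property is stable under inverse images by accessible functors and under finite intersections \cite{lurie} (A.2.6).

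\emph{Step 5: fibrations.} A fibration lifts against $e$ and against fiberwise trivial cofibrations, so the stated condition is necessary. Suppose $p$ satisfies it and has locally fibrant codomain. Then its domain is locally fibrant too, so any square from a trivial cofibration $j$ to $p$ extends to a square from the map $j_f$ of Step 2. Since $j_f$ is a retract of a standard map, there is a lift.
\end{proof}

\begin{corollary}\label{nonproper}
A finitary, fiberwise admissible collection that satisfies the collapse axiom is weakly admissible, and the structure is combinatorial. A map with locally fibrant codomain is a fibration if and only if it is a DK-fibration. In particular, the fibrant algebras are the locally fibrant ones.
\end{corollary}

\begin{proof}
By Lemmas \ref{collapse} and \ref{coherence}(1), Prop.~\ref{smith} applies with $e:F[0]\to FE$. Lemmas \ref{coherence}(1) and \ref{lifting} identify the lifting condition.
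\end{proof}

\section{Operad-Like Structures}\label{sec:graphs}

We now apply the previous section to eight finitary collections. The \emph{wheel-free} ones are those for categories, operads, dioperads, properads, and props. The \emph{wheeled} ones are those for wheeled operads, wheeled properads, and wheeled props. We use the definitions of \cite{jy}, as in \cite{yau} (Section 3.3).

\subsection{Graphs and Traces}

Each of these collections is determined by a class of directed graphs with legs. An algebra has a structure map
\[\gamma_G:\bigotimes_{v\in G}A(v)\longrightarrow A(G)\]
for each $\fC$-colored graph $G$ in the class, where $A(v)$ and $A(G)$ are the entries at the profiles of the vertex $v$ and of $G$. These maps are compatible with isomorphisms and with graph substitution. The edge without vertices gives the identities of $A^{\cat}$.

A vertex is \emph{unary} if it has one input and one output. A \emph{circle} is a directed cycle of unary vertices, or the loop without vertices. All eight classes are closed under contracting an edge between two distinct unary vertices. Graphs in a wheel-free class contain no circles. Each wheeled class contains all circles and is closed under replacing a circle component by an isolated vertex.

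Grafting a unary vertex to a leg makes $A(\underline c;\underline d)$ an $A^{\cat}$-module in each variable. By transport, changing one color at a time, DK-equivalences have the $2$-out-of-$3$ property in all eight cases.

\begin{definition}
The \emph{trace} $\Tr K$ of an $\M$-category $K$ is the coequalizer of the two compositions
\[\coprod_{x,y}K(y,x)\otimes K(x,y)\rightrightarrows\coprod_xK(x,x).\]
\end{definition}

In the wheeled cases, write $A_\varnothing=A(\varnothing;\varnothing)$, and let $\Phi:\M\to\algso$ be left adjoint to $A\mapsto A_\varnothing$. Circles with one vertex give maps $A(c;c)\to A_\varnothing$. Circles with two vertices show that these factor through a natural map $\tr:\Tr(A^{\cat})\to A_\varnothing$.

\begin{lemma}\label{retract}
In a wheeled case, suppose given maps $[0]\to K\to[0]$ in $\Catm$. If $F[0]\to FK$ is a local weak equivalence, then $\un=\Tr[0]\to\Tr K$ is a weak equivalence.
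\end{lemma}

\begin{proof}
The algebra $FK$ is generated by the hom objects of $K$, subject to the composition and identities of $K$. A graph with no legs and only unary vertices is a disjoint union of circles. So $(FK)_\varnothing$ is $\Tr K$ for wheeled operads and wheeled properads, and it is $\coprod_{n\ge0}(\Tr K)^{\otimes n}/\Sigma_n$ for wheeled props. In the last case, retract onto the summand $n=1$ by mapping each other summand to $\un$, using $K\to[0]$, and then to $\Tr K$. In all cases $\un\to\Tr K$ is a retract of $(F[0])_\varnothing\to(FK)_\varnothing$.
\end{proof}

\subsection{Pushouts along Full Inclusions}

For a full subcategory $K_0$ of an $\M$-category $K$, define
\[X(K,K_0)=\begin{cases}FK_0&\text{in the wheel-free cases},\\ FK_0\amalg_{\Phi\Tr K_0}\Phi\Tr K&\text{in the wheeled cases}.\end{cases}\]
So a map $X(K,K_0)\to A$ is a functor $\varphi:K_0\to A^{\cat}$ together with, in the wheeled cases, a map $\psi:\Tr K\to A_\varnothing$ such that
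\begin{equation}\label{compatible}
\psi|_{\Tr K_0}=\tr\circ\Tr\varphi.
\end{equation}
There is an evident map $X(K,K_0)\to FK$. For operads and props, results of the following kind are the main technical input in \cite{cav14,cav15}.

\begin{proposition}\label{pushout}
Every pushout $\iota:A\to P$ of $X(K,K_0)\to FK$ is an isomorphism on each entry of $A$.
\end{proposition}

\begin{proof}
The colors of $P$ are those of $A$, which we call \emph{old}, and the objects of $K$ outside $K_0$, which we call \emph{new}. A \emph{labeled graph} is a graph in the given class, colored by these colors, in which each vertex is of one of two kinds:
\begin{itemize}
\item an \emph{$A$-vertex} $v$, which has only old colors and carries the object $A(v)$;
\item a \emph{$K$-vertex}, which is unary, is marked by objects $(x,y)$ of $K$ lying over its two colors, and carries the object $K(x,y)$.
\end{itemize}
Write $[G]$ for the tensor product of the objects carried by $G$.

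The algebra $P$ is generated by the entries of $A$ and of $K$, and reflexive coequalizers of algebras with fixed colors are computed entrywise. So $P(t)$ is the quotient of $\coprod_G[G]$, taken over labeled graphs of profile $t$, by isomorphisms of labeled graphs and by the following relations, each applied inside an arbitrary labeled graph.
\begin{enumerate}
\item[(R1)] A graph with only old colors and $A$-vertices, substituted into an $A$-vertex, is evaluated by $\gamma$.
\item[(R2)] Consecutive $K$-vertices marked $(x,y)$ and $(y,z)$ are composed in $K$.
\item[(R3)] A $K$-vertex marked $(x,x)$ is inserted on an edge by the identity of $x$.
\item[(R4)] A $K$-vertex marked by objects of $K_0$ becomes an $A$-vertex by $\varphi$.
\item[(R5)] A circle with one $K$-vertex, marked $(x,x)$, becomes an isolated $A$-vertex by $\psi$.
\end{enumerate}

Suppose $t$ has only old colors. An edge with a new color is then not a leg, and it meets only $K$-vertices. So the $K$-vertices and new edges of $G$ are partitioned into \emph{strings} and \emph{new circles}. A string is a nonempty sequence of $K$-vertices, joined by new edges, whose first input and last output are old. A new circle is a circle component all of whose edges are new.

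Replace each string by one unary $A$-vertex, using composition in $K$ followed by $\varphi$. This is possible because $K_0$ is full. Replace each new circle by an isolated $A$-vertex, using its canonical map to $\Tr K$ followed by $\psi$; for a loop without vertices, use the class of the identity. The resulting graph $G'$ lies in the given class and has only old colors and $A$-vertices. Let $\rho_G$ be the composite of $[G]\to[G']$ with $\gamma_{G'}$.

These maps are invariant under isomorphisms. They respect (R1), which does not change the strings or new circles, and they respect (R4) by construction. The other relations are checked by cases.
\begin{itemize}
\item For (R2) with $y$ new, use associativity in $K$. If $y\in K_0$, then the composed vertex lies in a string or in a new circle. In the first case, decomposing it cuts the string in two, and we use that $\varphi$ preserves composition. In the second case, decomposing it turns the new circle into a single string from $y$ to $y$ closed up by an old edge, and we use \eqref{compatible}.
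\item For (R3) with $x$ new, use the unit law in $K$ and our convention for loops. If $x\in K_0$, the inserted vertex is a string by itself, and $\varphi$ preserves identities.
\item For (R5), use the definition of $\rho_G$ if $x$ is new and \eqref{compatible} if $x\in K_0$.
\end{itemize}
So the $\rho_G$ define a map $\rho:P(t)\to A(t)$. Evaluating on corollas shows that $\rho\iota$ is the identity. Each step in the construction of $\rho_G$ is a composite of the relations (R1)--(R5), so $\iota\rho$ is the identity as well.
\end{proof}

Let $E_0\subseteq E$ be the full subcategory on $0$, and put $X=X(E,E_0)$. The functors $F$, $\Phi$, and $\Tr$ preserve coproducts. So Prop.~\ref{pushout} applies to every coproduct of copies of $X\to FE$. By Lemma \ref{endo}, the map $F[0]\to FE_0$ is a fiberwise trivial cofibration.

\begin{lemma}\label{Xtrivial}
Suppose one of the eight collections is fiberwise admissible and $F[0]\to X$ is a fiberwise trivial cofibration. Then the collapse axiom holds.
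\end{lemma}

\begin{proof}
The map $A\to A\langle a_i\rangle$ is a pushout of $\coprod F[0]\to\coprod X$ followed by a pushout of $\coprod X\to\coprod FE$. By the hypothesis and Prop.~\ref{pushout}, it is a local weak equivalence, and hence a DK-equivalence. By the $2$-out-of-$3$ property, so is $\kappa$.
\end{proof}

\subsection{The Wheel-Free Cases}

\begin{theorem}\label{wheelfree}
Suppose one of the five wheel-free collections is fiberwise admissible. Then it is weakly admissible, the structure is combinatorial, and a map with locally fibrant codomain is a fibration if and only if it is a DK-fibration. If $\M$ is right proper, then the collection is admissible.
\end{theorem}

\begin{proof}
Here $X=FE_0$, so Lemma \ref{Xtrivial} gives the collapse axiom. Apply Corollary \ref{nonproper} and Theorem \ref{criterion}.
\end{proof}

\subsection{The Wheeled Cases}

\begin{definition}
We call $\M$ \emph{tame} if $E$ can be chosen so that $\tau:\Tr E_0\to\Tr E$ is a cofibration. In this case we always make such a choice.
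\end{definition}

Suppose $\M$ is tame and a wheeled collection is fiberwise admissible. The map $FE_0\to X$ is a pushout of $\Phi\tau$, so $X$ is projectively cofibrant. Choose a cylinder object for $X$ among one-colored algebras, with cofibration
\[(i_0,i_1):X\amalg_{F[0]}X\longrightarrow\mathrm{Cyl}(X).\]
Glue $FE$ to it along $i_1$. Then $i_0$ induces a map
\begin{equation}\label{twisted}
e:X\longrightarrow Y=\mathrm{Cyl}(X)\amalg_XFE.
\end{equation}

\begin{theorem}\label{wheeled}
Suppose $\M$ is tame and one of the three wheeled collections is fiberwise admissible. Then it is weakly admissible, and the structure is combinatorial. A map with locally fibrant codomain is a fibration if and only if it is a local fibration with the right lifting property with respect to \eqref{twisted}. Furthermore, the following statements are equivalent.
\begin{enumerate}
\item The map $\un\to\Tr E$ is a weak equivalence.
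\item The collapse axiom holds.
\item Among maps with locally fibrant codomain, the fibrations are the DK-fibrations.
\item $F:\Catm\to\algso$ is a left Quillen functor.
\end{enumerate}
If $\M$ is right proper, they are also equivalent to admissibility.
\end{theorem}

\begin{proof}
For the first part, by Prop.~\ref{smith} it suffices to show that $e$ is basic. It is the composite of $X\to X\amalg_{F[0]}FE$ with a pushout of $(i_0,i_1)$, so it is a cofibration. A pushout of a coproduct of copies of $e$ is a pushout of $\coprod i_0$ followed by a pushout of $\coprod X\to\coprod FE$. The first is a fiberwise trivial cofibration, and Prop.~\ref{pushout} applies to the second. Each new color is isomorphic to an old one in $\pi_0$. This proves Def.~\ref{def:basic}(1).

Next let $w:A\to B$ be a DK-equivalence between locally fibrant algebras, and let $y$ be a color of $B$. By Lemma \ref{coherence}(1) there are a color $a$ of $A$ and a map $g:FE\to B$ with $g(0)=wa$ and $g(1)=y$. Restricting to one color gives a map $g_0:X\to(wa)^*B$ and a weak equivalence $a^*A\to(wa)^*B$ between projectively fibrant algebras. Since $X$ is cofibrant, there are a map $h:X\to a^*A$ and a homotopy $\mathrm{Cyl}(X)\to(wa)^*B$ from $wh$ to $g_0$. This homotopy and $g$ define a map $Y\to B$. Together with $h$, it gives the square required in Def.~\ref{def:basic}(2).

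Assume (1). By Lemma \ref{retract} applied to $E_0$, the map $\un\to\Tr E_0$ is a weak equivalence, so $\tau$ is a trivial cofibration. Both maps $F[0]\to FE_0\to X$ are then fiberwise trivial cofibrations, and Lemma \ref{Xtrivial} gives (2). Corollary \ref{nonproper} shows that (2) implies (3).

Assume (3). By Theorem \ref{wheelfree} for categories, $(-)^{\cat}$ preserves fibrations between fibrant objects. It also preserves trivial fibrations, so (4) follows from \cite{hirschhorn} (8.5.4). If (4) holds, then $F[0]\to FE$ is a DK-equivalence, and Lemma \ref{retract} gives (1). The last assertion follows from Theorem \ref{criterion}.
\end{proof}

\begin{remark}
The negative direction needs neither tameness nor fiberwise admissibility. If $\un\to\Tr E$ is not a weak equivalence, then $F[0]\to FE$ is not a DK-equivalence by Lemma \ref{retract}. So $F$ is not left Quillen for any model category structure whose weak equivalences are the DK-equivalences. If $\M$ is right proper, Lemma \ref{lifting} shows that the collection is not admissible.
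\end{remark}

\section{The Trace of an Interval}\label{sec:trace}

It remains to verify tameness and to compute $\Tr E$. We do so in simplicial sets and in rational chain complexes, and then change the underlying category. In both computations we take $E$ to be a cell complex in $\Cattwo$.

\subsection{Simplicial Sets}

Let $\T$ be the circle group and $C_r\subseteq\T$ its subgroup of order $r$. The cyclic nerve $NK$ of a category $K$ has as $n$-simplices the cyclically composable $(n+1)$-tuples of maps, and its set of components is $\Tr K$. We use the following standard facts.
\begin{itemize}
\item The realization of a cyclic set is a $\T$-CW complex, and cyclic subsets give subcomplexes \cite{fg}.
\item The representable cyclic set $\Lambda[n]$ realizes to $\T\times\Delta^n$. Its automorphisms act on the orbit space $\Delta^n$ by cyclically permuting the vertices \cite{loday} (Section 7.1).
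\item Edgewise subdivision gives natural homeomorphisms $|NK|^{C_r}\cong|NK|$ \cite{bhm} (Sections 1 and 2).
\end{itemize}

\begin{proposition}\label{trace.sset}
The category $\sset$ is tame, and $\Tr E$ is weakly equivalent to the suspension $\Sigma K(\Q,2)$.
\end{proposition}

\begin{proof}
In each simplicial degree, $E$ is a free category $K$ on a directed graph. The set $\Tr K$ consists of the closed paths up to rotation, including an empty path at each object. The monoid $K(0,0)$ is free on the nonempty closed paths that meet $0$ only at their ends. So its trace is the subset of closed paths through $0$. Thus $\tau$ is injective.

For such a $K$, the component of $NK$ at an empty path is a point. Consider a closed path of length $m\ge1$ whose group of rotational symmetries is $C_d$. A simplex in its component is a way of cutting it into consecutive, possibly empty, subpaths, taken up to $C_d$. So this component is $\Lambda[m-1]/C_d$. Its realization has finite isotropy groups and contractible orbit space $\Delta^{m-1}/C_d$. Hence $|NK|/\T\to\Tr K$ is a weak equivalence, and $|NK|^{\T}$ consists of the two empty paths.

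Apply $|N(-)|$ to $E$ in each simplicial degree, and let $Z$ be the realization of the resulting simplicial $\T$-space. The latching maps are inclusions of $\T$-subcomplexes. So $Z$ has the equivariant homotopy type of a $\T$-CW complex, and the degreewise weak equivalences above realize to a weak equivalence
\[Z/\T\longrightarrow|\Tr E|.\]
The fixed set $Z^{\T}$ consists of two points. The hom spaces of $E$ are contractible, so $Z$ is weakly equivalent to $|N\bbI|$. The simplicial set $N\bbI$ has $n$-simplices $\{0,1\}^{n+1}$ and is contractible. Therefore $Z^{C_r}\cong Z$ is weakly contractible for every $r\ge1$.

Let $U$ be the mapping telescope of the universal free $\T/C_{n!}$-spaces for $n\ge1$, along maps equivariant for the quotient homomorphisms. Each $U^{C_r}$ is contractible, and $U^{\T}$ is empty. The unreduced suspension $\Sigma U$ is built from its two fixed points by attaching cells with finite isotropy. So a bijection $(\Sigma U)^{\T}\to Z^{\T}$ extends to a $\T$-map $\Sigma U\to Z$. This map is a weak equivalence on the fixed points of every closed subgroup, and hence a $\T$-homotopy equivalence. It follows that $Z/\T\simeq\Sigma(U/\T)$.

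Finally, $U/\T$ is the telescope of the spaces $B(\T/C_{n!})\simeq K(\mathbb{Z},2)$, in which the $n$th map multiplies $\pi_2$ by $n+1$. So it is a $K(\Q,2)$.
\end{proof}

\subsection{Chain Complexes}

Let $\ch(\Q)$ be the category of non-negatively graded rational chain complexes. We use the Feigin-Tsygan theorem \cite{ft} in the following form; see \cite{bkr} (Section 3) and, for several objects, \cite{yeung} (Section 2). Suppose $K$ is a cell complex among $\ch(\Q)$-categories with object set $O$, and let $\Q^O\subseteq\Tr K$ be the span of the identities. Then $\Tr K/\Q^O$ computes reduced cyclic homology. In other words, there is a long exact sequence
\begin{equation}\label{ftsequence}
\cdots\to\bigoplus_O HC_n(\Q)\to HC_n(K)\to H_n(\Tr K/\Q^O)\to\bigoplus_OHC_{n-1}(\Q)\to\cdots.
\end{equation}

\begin{proposition}\label{trace.ch}
The category $\ch(\Q)$ is tame. The homology of $\Tr E$ is $\Q$ in degree $0$ and in each odd degree at least $3$, and it is zero otherwise.
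\end{proposition}

\begin{proof}
As a graded category, $E$ is free on a graded graph. So $\Tr E$ is a direct sum indexed by closed paths up to rotation, each summand being the coinvariants of a line under the signed action of the rotational symmetries. As before, $\tau$ is the inclusion of the summands for paths through $0$. It is injective, and hence a cofibration.

Cyclic homology is invariant under quasi-isomorphisms and Morita equivalences \cite{loday}. So the collapse identifies $HC_*(E)$ with $HC_*(\Q)$, which is $\Q$ in each even degree $n\ge0$ and is zero otherwise. The first displayed map in \eqref{ftsequence} becomes the fold map $HC_n(\Q)^2\to HC_n(\Q)$. Thus $\Tr E/\Q^2$ has homology $\Q$ in each positive odd degree and zero otherwise. Since $H_0(\Tr E)=\Tr(H_0E)=\Q$, the connecting map $H_1(\Tr E/\Q^2)\to\Q^2$ is injective. The assertion follows from the long exact sequence of $\Q^2\subseteq\Tr E$.
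\end{proof}

\subsection{Application to Wheeled Structures}

\begin{corollary}\label{basechange}
Suppose there is a strong symmetric monoidal left Quillen functor $L$ to $\M$ from $\sset$ (resp., from $\ch(\Q)$). Then $\M$ is tame, so each of the three wheeled collections is weakly admissible whenever it is fiberwise admissible. If $\M$ is also right proper, then such a collection is admissible if and only if $L$ sends
\[*\longrightarrow\Sigma K(\Q,2)\qquad\Bigl(\text{resp.,}\quad\Q\longrightarrow\Q\oplus\bigoplus_{k\ge1}\Q[2k+1]\Bigr)\]
to a weak equivalence.
\end{corollary}

\begin{proof}
Applying $L$ to hom objects gives a left Quillen functor between enriched categories on $\{0,1\}$. It preserves $\bbI$ and commutes with $\Tr$. All objects of $\sset$ and $\ch(\Q)$ are cofibrant, so $L$ preserves weak equivalences. Hence $LE\to\bbI$ is an allowed choice of interval in $\M$, and its map $\tau$ is the cofibration $L\tau$. Now apply Theorem \ref{wheeled} and Propositions \ref{trace.sset} and \ref{trace.ch}.
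\end{proof}

\begin{example}
The following categories satisfy our standing assumptions and are right proper. Every collection in them is fiberwise admissible, by \cite{bm07} (2.1) in the first three cases and by \cite{hinich,ps} in the last. So wheeled operads, wheeled properads, and wheeled props are weakly admissible in all of them. Note that the reduced integral homology of $\Sigma K(\Q,2)$ is $\Q$ in degrees $3,5,7,\ldots$ and is zero otherwise.
\begin{enumerate}
\item In simplicial sets they are not admissible, since $\Sigma K(\Q,2)$ is not contractible.
\item For simplicial modules over a commutative ring $R$, take $L$ to be the free module functor. The reduced $R$-homology of $\Sigma K(\Q,2)$ consists of copies of $R\otimes\Q$. So they are admissible if and only if $n\cdot1=0$ in $R$ for some $n\ge1$.
\item For small categories with the folk model structure, take $L$ to be the fundamental groupoid. They are admissible, since $\Sigma K(\Q,2)$ is simply connected.
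\item For non-negatively graded or unbounded chain complexes over a nonzero commutative $\Q$-algebra $R$, take $L=R\otimes_{\Q}-$. They are not admissible, since $H_3(\Tr E)=R$.
\end{enumerate}
\end{example}

\end{document}
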